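\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title[Orbifold points in resolutions of foliations]{On the orbifold points in resolutions of foliations by curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foliations by curves cannot always be resolved on a smooth variety. In dimension $3$, McQuillan and Panazzolo showed that orbifold points of order $2$ are both needed and sufficient. We settle the corresponding question in every dimension $n$. Any orbifold resolution of an algebraic foliation by curves can be replaced by one whose stabilizers are cyclic of order at most $n-1$, and in which no order occurs unless every resolution is forced to contain a multiple of it.

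We also identify the forced orders. They come from singular points whose formal center manifold is Zariski dense. Explicit quadratic vector fields show that all the orders $2,\ldots,n-1$ are needed.
\end{abstract}

\maketitle

\section{Introduction}

This section gives the definitions and the main statements. Their relation with earlier work, and the methods of proof, are discussed in Section~\ref{review}.

Let $Z$ be an irreducible complex algebraic variety of dimension $n\ge 2$, with function field $K$. A \emph{foliation by curves} $\F$ on $Z$ is a non-zero rational vector field $X$, taken up to a factor in $K^*$. A vector field $V$, regular at a smooth point $p$, is \emph{elementary} at $p$ if either $V(p)\neq0$, or $V(p)=0$ and its linear part is not nilpotent. A foliation is elementary at $p$ if its local generator is.

By Seidenberg's theorem \cite{Se}, a foliation on a surface becomes elementary everywhere on a suitable smooth model. In dimension $3$ this fails, by an example of Sancho and Sanz, and the ambient space has to be allowed orbifold points. By an \emph{orbifold} we mean a smooth, separated, irreducible Deligne--Mumford stack $M$ of finite type, with trivial generic stabilizer, whose coarse space $|M|$ is a variety. A \emph{resolution} of $\F$ is an orbifold $M$ with a proper birational morphism $|M|\to Z$, such that $\F$ is elementary at every point of every chart of $M$.

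The problem of resolving $\F$ thus has two parts. The first is to find some resolution. The second is to decide which orbifold points are really needed. McQuillan and Panazzolo \cite{MP} solved both for $n=3$: a resolution exists, and only stabilizers of order $2$ are needed. This paper solves the second part for all $n$.

Call an integer $m\geq1$ \emph{unavoidable} for $\F$ if every resolution of $\F$ has a point whose stabilizer has order divisible by $m$.

\begin{thmA}
Let $\F$ be a foliation by curves on a variety of dimension $n\geq 2$, and let $M$ be a resolution of $\F$. Then there is a resolution $M'$, with a proper birational morphism $|M'|\to|M|$, such that:
\begin{enumerate}
\item every stabilizer of $M'$ is cyclic of order at most $n-1$;
\item the order of every stabilizer of $M'$ is unavoidable.
\end{enumerate}
\end{thmA}

By item (2), one model is optimal for all orders at once. In particular, $\F$ has a resolution which is a smooth variety exactly when $1$ is the only unavoidable integer. Theorem~\ref{criterion} shows how to read off the unavoidable integers from a single suitable resolution: besides $1$, they divide the orders of those singular orbifold points whose formal center manifold is Zariski dense.

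The bound in item (1) is sharp, and no order below it can be spared.

\begin{thmB}
Let $2\le m\le n-1$. On $\C^n$, with coordinates $s,u_1,\ldots,u_m$ and $t_1,\ldots,t_{n-m-1}$, consider
\[
X_m=ms^2\frac{\partial}{\partial s}+s\sum_{k=1}^{m-1}\bigl((m-k)u_k+u_{k+1}\bigr)\frac{\partial}{\partial u_k}+(u_1-s)\frac{\partial}{\partial u_m}.
\]
Then $m$ is unavoidable for the foliation defined by $X_m$. Moreover, on a suitable projective variety birational to $\C^n$, this foliation has a resolution and its unavoidable integers are exactly the divisors of $m$.
\end{thmB}

For a given foliation the bound can often be lowered. Let
\[
N=\{\omega\in\Omega_{K/\C}:\ \omega(X)=0\}.
\]
This $K$-vector space has dimension $n-1$, and the Lie derivative $L_X$ makes it a differential module (Bott's connection). Its submodules do not depend on the choice of $X$. Let $d(\F)\le n-1$ be the largest dimension of a composition factor of $N$.

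\begin{corC}
If $\F$ has a resolution, then its unavoidable integers are at most $d(\F)$. In particular, if moreover $\F$ lies in a flag of foliations $\F=\F_1\subset\cdots\subset\F_{n-1}$ with $\dim\F_i=i$, then $\F$ has a resolution which is a smooth variety.
\end{corC}

Two limits of these statements should be kept in mind. We do not treat the first part of the problem: for $n\ge4$, the existence of some resolution is a hypothesis in Theorem~A and in Corollary~C. Theorem~B needs no such hypothesis. Also, we work with algebraic varieties and arbitrary proper birational modifications, whose centers need not lie in the singular set of the foliation.

\section{Earlier work and methods}\label{review}

\subsection{Dimension three}
Panazzolo \cite{P} resolved real analytic vector fields in dimension $3$ by weighted blow-ups. His paper also contains an account of the example of Sancho and Sanz. McQuillan and Panazzolo \cite{MP} treated the complex case, and then removed all orbifold points except those of type $\Z/2\Z$. This second step of \cite{MP} is the closest earlier result, and Theorem~A extends it to all dimensions.

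Cano, Roche and Spivakovsky \cite{CRS} studied what can be achieved with ordinary blow-ups, by means of valuations. Rebelo and Reis \cite{RR} completed that study. They showed that the obstruction to a resolution by blow-ups centered in the singular set is a nilpotent singular point which persists along a formal separatrix. We take from them the word \emph{persistent}, and the principle, which they attribute to Cano, that the obstruction is carried by a formal invariant object. For $n\ge4$ a formal curve is no longer enough (Section~\ref{nosep}).

Cano and Roche \cite{CR} proved that a germ of vector field in dimension $3$ which is tangent to a codimension one foliation can be desingularized by ordinary blow-ups. Corollary~C is a counterpart of their theorem in arbitrary dimension.

\subsection{Higher dimensions}
Orbifold resolutions are constructed for Darboux totally integrable foliations in \cite{ABTW}, and for pull-backs of foliations already resolved in \cite[Theorem~1.4]{BS}. When there is no foliation, all stabilizers can be removed by the destackification theorems of Bergh \cite{Be} and Bergh--Rydh \cite{BR}. Those algorithms take no account of a foliation, and by Theorem~B they cannot in general keep it elementary. We know of no earlier bound, for $n\geq 4$, on the stabilizers that a foliation requires.

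\subsection{Methods and plan}
Section~\ref{lifts} reduces to stabilizers acting faithfully on the tangent line of the foliation. Models of this kind are the Gorenstein covering stacks of \cite{M,MP}. The same section removes the singular orbifold points whose center manifold is not Zariski dense.

Section~\ref{persistent} shows that the other singular orbifold points leave a trace on every resolution. A dense center manifold defines a valuation of $K$, and we compare two models through the spectral radius of Bott's connection at this valuation. This quantity is a form of Katz's invariant of an irregular singular point \cite{Ka}.

Section~\ref{proofA} removes the superfluous orbifold points where the foliation is regular, and proves Theorem~A and Corollary~C. The weighted blow-up used there is of the type familiar for cyclic quotient singularities \cite{Re}. Theorem~B is proved in Section~\ref{examples}.

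\section{Lifting elementary vector fields}\label{lifts}

All points are closed points. An orbifold $M$ has a \emph{chart} $(U,G)$ at each point $p$, see \cite[Lemma~2.2.3]{AV}. Here $U$ is a smooth irreducible affine variety, and the stabilizer $G=G_p$ acts faithfully on $U$, fixing a point which we also call $p$. There is an \'etale map $U/G\to|M|$ along which $M$ pulls back to $[U/G]$. The stabilizers of nearby points are therefore subgroups of $G_p$.

It is convenient to allow local generators with a divisor of zeros.

\begin{defi}
A \emph{twisted field} on $M$ is a line bundle $L$ with a non-zero map $L\to T_M$ tangent to $\F$. In a small chart at $p$, a semi-invariant generator of $L$ gives a vector field $V$ and a character $\chi$ of $G_p$ such that
\begin{equation}\label{char}
g^*(Vf)=\chi(g)\,V(g^*f).
\end{equation}
The order of $\chi$ is the \emph{index} of $p$, and $p$ is a \emph{zero} if $V(p)=0$. The twisted field is \emph{elementary} if $V$ is elementary at $p$ for every $p$. It is \emph{faithful} if $\chi$ is injective for every $p$; the stabilizers are then cyclic.
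\end{defi}

If $V=fW$ with $f(p)=0$, the linear part of $V$ at $p$ is $df(p)\otimes W(p)$. So if $V$ is elementary at $p$, then $W(p)\ne0$. Hence $\F$ is elementary on every orbifold that carries an elementary twisted field.

Let $V$ be a derivation of the complete local ring $\widehat\OO_p$ of a variety, preserving the maximal ideal $\mm$. We say that $f\in\widehat\OO_p$ has \emph{weight} $\lambda$ if $(V-\lambda)^kf\to0$ in the $\mm$-adic topology. The Jordan decomposition of $V$ on the spaces $\widehat\OO_p/\mm^j$ gives the following facts.
\begin{itemize}
\item Weights add under products, and only $0$ has two different weights.
\item A generalized eigenvector of $V$ in $\mm/\mm^2$ lifts to an element whose weight is the eigenvalue.
\item If the linear part is nilpotent, every element has weight $0$.
\end{itemize}

Let $\cc_p$ be the ideal generated by the elements of non-zero weight. It is stable under $V$. At a smooth point we may choose formal coordinates having weights, and $\cc_p$ is then generated by the coordinates of non-zero weight. So $\cc_p$ is prime and defines a smooth formal subscheme, the \emph{center manifold}. We call it \emph{dense} if $\OO_p\to\widehat\OO_p/\cc_p$ is injective.

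\begin{lemma}\label{weights}
Let $\pi:U'\to Y$ be a dominant, generically finite morphism from a smooth variety to a normal variety. Let $V'$ be a vector field on $U'$ which lifts a derivation $V$ of $\OO_Y$. Suppose that $V'(q)=0$ and put $p=\pi(q)$. Then $V$ preserves $\mm_p$, and $\pi^*:\widehat\OO_p\to\widehat\OO_q$ is injective and preserves weights.
\end{lemma}

\begin{proof}
The map $\pi^*$ is local and intertwines $V$ and $V'$, so only injectivity needs a proof. By normality $\widehat\OO_p$ is a domain. It is finite over $\C[[x_1,\ldots,x_n]]$, where the $x_i\in\OO_p$ form a system of parameters. A non-zero kernel would thus contain a non-zero series $F(x)$, which we take of least order. The functions $\pi^*x_i$ are algebraically independent, so their Jacobian determinant is not identically zero. Differentiating $F(\pi^*x)=0$ then shows that all partial derivatives of $F$ lie in the kernel. This contradicts the choice of $F$.
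\end{proof}

We shall use the following two forms of Hironaka's theorem \cite[Chapter~3]{Ko}, \cite{W}.
\begin{itemize}
\item A reduced variety has a projective resolution of singularities.
\item A non-zero ideal sheaf on a smooth variety becomes, after a sequence of blow-ups with smooth centers, the ideal of a divisor $\sum a_iE_i$, where each $E_i$ is a smooth exceptional divisor of the sequence.
\end{itemize}
Both constructions commute with smooth morphisms, algebraic or analytic. They therefore apply to Deligne--Mumford stacks and give representable morphisms. Applying functoriality to a local flow shows that a vector field lifts to the resolution. In the same way, a vector field preserving the ideal lifts to the sequence of blow-ups and is tangent to the $E_i$; compare \cite[\S4]{GKK}.

Call $M'\to M$ a \emph{lift} if it is a representable, projective, birational morphism of orbifolds to which the given twisted field lifts. Stabilizers of $M'$ inject into those of $M$. By Lemma~\ref{weights}, a lift of a faithful elementary field is faithful and elementary, and its zeros lie over zeros.

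\begin{lemma}\label{faithful}
Let $M$ carry an elementary twisted field. There is an orbifold $M'$ carrying a faithful elementary twisted field, and a projective birational morphism $|M'|\to|M|$, with the following property. If $q$ lies over $p$, then $|G_q|$ divides the index of $p$, and if $q$ is a zero then so is $p$.
\end{lemma}

\begin{proof}
Let $Y$ be the relative coarse space of the morphism $M\to B\mathbb G_m$ defined by $L$, see \cite[Theorem~3.1]{AOV}. It has the same coarse space as $M$, and its charts are $[(U/H)/(G/H)]$ with $H=\ker\chi$. The bundle $L$ descends to $Y$. By \eqref{char}, $V$ commutes with $H$, so it descends to a derivation on $U/H$.

Let $M'\to Y$ be the functorial resolution. The twisted field lifts to $M'$. It is faithful, because $G_q$ injects into $G_p/H$.

Suppose that $V(p)\ne0$. Averaging gives an $H$-invariant function $f$ with $Vf(p)\neq0$, so no point over $p$ is a zero.

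Suppose that $V(p)=0$, and choose $f\ne0$ in $\widehat\OO_{U,p}$ of weight $\lambda\neq0$. Then $\prod_{g\in H}g^*f$ is a non-zero element of $\widehat\OO_{U/H,p}$ of weight $|H|\lambda\neq0$. By Lemma~\ref{weights}, the linear part at a zero over $p$ is not nilpotent.
\end{proof}

\begin{lemma}\label{nondense}
Let $p$ be a zero of a faithful elementary twisted field on $M$, and suppose that its center manifold is not dense. Then there is a lift $M_p\to M$ in which every zero over $p$ has trivial stabilizer.
\end{lemma}

\begin{proof}
In a chart at $p$, the Zariski closure of the center manifold is a proper subvariety, invariant under $V$. The closure of its image in $M$ is defined by a non-zero invariant ideal sheaf $I$, and $I\widehat\OO_p\subset\cc_p$. Let $M_p\to M$ be the functorial principalization of $I$.

Suppose that $q$ is a zero over $p$ with $G_q\neq1$. In a chart at $q$, the ideal $I\OO_q$ is generated by a product $\prod e_i^{a_i}$, possibly empty. Here $e_i$ is a semi-invariant equation of the smooth divisor $E_i$, and $Ve_i=b_ie_i$ for some regular function $b_i$.

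By \eqref{char} we have $g^*b_i=\chi(g)b_i$. Since $\chi\ne1$, it follows that $b_i(q)=0$. Thus $de_i(q)$ is a non-zero vector in the kernel of the linear part of $V$, and so $e_i\notin\cc_q$. As $\cc_q$ is prime, $\prod e_i^{a_i}\notin\cc_q$.

On the other hand, $\cc_p$ pulls back into $\cc_q$ by Lemma~\ref{weights}. Hence $I\widehat\OO_q\subset\cc_q$, a contradiction.
\end{proof}

\section{On persistent orbifold points}\label{persistent}

In this section $M$ is an orbifold with a twisted field and a birational morphism $|M|\to Z$, which need not be proper.

\begin{defi}
A zero $p$ of the twisted field is \emph{persistent of order} $m\ge2$ if $G_p$ has order $m$, the character $\chi$ is injective, the linear part of $V$ at $p$ is not nilpotent, and the center manifold at $p$ is dense.
\end{defi}

\begin{theorem}\label{obstruction}
If $M$ has a persistent point of order $m$, then $m$ is unavoidable for $\F$, and $m\le d(\F)$.
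\end{theorem}

We begin by attaching a valuation to the persistent point $p$. Let $(U,G)$ be a chart at $p$, let $g$ generate $G$, and put $\zeta=\chi(g)$. This is a primitive $m$-th root of unity. Write $X=hV$ with $h\in\C(U)$. Since $X$ is $G$-invariant, \eqref{char} gives
\begin{equation}\label{hchar}
g^*h=\zeta^{-1}h.
\end{equation}

Both $g$ and $V$ act on $\widehat\OO_p/\cc_p=\C[[x_1,\ldots,x_c]]$, and $c\ge1$ by density. On this ring the linear part of $V$ is nilpotent, and the kernels of its powers are stable under $g$. We may therefore choose the $x_i$ to be eigenfunctions of $g$ satisfying
\[
Vx_i\in \C x_{i+1}+\cdots+\C x_c+(x_1,\ldots,x_c)^2 .
\]

Choose real numbers $0<w_1<\cdots<w_c<2w_1$, linearly independent over $\Q$, and put $\Gamma=\sum\Q w_i$. Let $\HH=\C((\tau^\Gamma))$ be the field of Hahn series, which is algebraically closed. Write $v$ for its valuation, $R$ for its valuation ring and $\nn$ for the maximal ideal of $R$. Substituting $x_i=\tau^{w_i}$ and using density, we obtain embeddings
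\[
K\subset\C(U)\subset\HH .
\]

The derivations $x_i\partial/\partial x_i$ act termwise on $\HH$. So $V=\sum (Vx_i/x_i)\,x_i\partial/\partial x_i$ extends to $\HH$. The choice of the $w_i$ gives $v(Vx_i)>w_i$. Hence there is $\varepsilon>0$ such that
\begin{equation}\label{small}
v(Vf)\ge v(f)+\varepsilon\qquad\text{for all }f\in\HH .
\end{equation}

Choose a character $\psi:\Gamma\to\C^*$ such that $g^*x_i=\psi(w_i)x_i$, and extend $g^*$ to $\HH$ by $\tau^\gamma\mapsto\psi(\gamma)\tau^\gamma$. Its fixed field $\HH_0=\C((\tau^{\ker\psi}))$ is henselian and contains $K$. By \eqref{hchar},
\begin{equation}\label{psih}
\psi(v(h))=\zeta^{-1}.
\end{equation}

Put $\Omega=\Omega_{K/\C}\otimes_K\HH$ and $N_\HH=N\otimes_K\HH$. Define an operator $\nabla$ on $N_\HH$ by
\[
\nabla(f\omega)=V(f)\,\omega+fh^{-1}L_X\omega,\qquad f\in\HH,\ \omega\in N .
\]
Any basis of $\Omega$ extends $v$ to $\Omega$, by taking the least valuation of the coordinates. Two such extensions differ by a bounded amount. So it makes sense to say that a sequence in $\Omega$ is bounded, or tends to $0$.

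Now let $U'$ be a smooth variety whose function field is a finite extension of $K$ inside $\HH$. Suppose that $v$ has center at a point $q\in U'$, that is, $\OO_q\subset R$ and $\mm_q\subset\nn$. Let $V'$ be a vector field tangent to $\F$, regular and elementary at $q$. Write $X=h'V'$ and $a=h'/h$, so that $V=aV'$ on $\C(U')$.

Choose local parameters $z_1,\ldots,z_n$ at $q$ and put $\Lambda_q=\bigoplus R\,dz_i\subset\Omega$. Then $\Lambda_q/\nn\Lambda_q=\mm_q/\mm_q^2$. If $F\subset\Omega$ is a subspace, $F\cap\Lambda_q$ is a direct summand of $\Lambda_q$, because $R$ is a valuation ring. Its reduction $\overline F\subset\mm_q/\mm_q^2$ therefore has the same dimension as $F$.

For $\omega=\sum f_i\,dz_i\in N_\HH$ we have
\begin{equation}\label{nabla}
\nabla\omega=\sum V(f_i)\,dz_i+a\sum f_i\,d(V'z_i).
\end{equation}
Indeed, the remaining term in the Lie derivative is a multiple of $\omega(V')=0$.

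\begin{lemma}\label{reduction}
Suppose that $v(a)\le0$. Then $V'(q)=0$, and $a^{-1}\nabla$ preserves $N_\HH\cap\Lambda_q$. The endomorphism it induces on $\overline{N_\HH}$ is the restriction of the linear part $A'$ of $V'$, and it is not nilpotent.
\end{lemma}

\begin{proof}
The derivation $a^{-1}V$ of $\HH$ extends $V'$ and satisfies \eqref{small}. In particular $v(V'z_i)>0$, so $V'(q)=0$. As $V'$ is elementary, $A'$ is not nilpotent.

The right-hand side of \eqref{nabla}, divided by $a$, defines an operator $D$ on all of $\Omega$. It preserves $\Lambda_q$ and induces $A'$ on $\mm_q/\mm_q^2$. Moreover
\[
(D\omega)(V')=a^{-1}V\bigl(\omega(V')\bigr).
\]
Contraction with $V'$ thus identifies $\Lambda_q/(N_\HH\cap\Lambda_q)$ with a principal ideal of $R$, on which $D$ acts as $a^{-1}V$. By \eqref{small} this action is zero on the reduction. So $A'$ vanishes on the quotient of $\mm_q/\mm_q^2$ by $\overline{N_\HH}$, and it cannot be nilpotent on $\overline{N_\HH}$.
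\end{proof}

The next lemma says that all elementary generators have the same size at $v$.

\begin{lemma}\label{samesize}
For all $U'$ and $V'$ as above, $v(h')=v(h)$.
\end{lemma}

\begin{proof}
First apply Lemma~\ref{reduction} to $U$ and $V$, for which $a=1$. It shows that $\nabla$ preserves $N_\HH\cap\Lambda_p$. By \eqref{small}, it also preserves every scalar multiple of this module. So the sequence $\nabla^k\omega$ is bounded for every $\omega\in N_\HH$. If the reduction of $\omega\in N_\HH\cap\Lambda_p$ is an eigenvector with non-zero eigenvalue, this sequence does not tend to $0$.

Suppose that $v(a)>0$. By \eqref{small} and \eqref{nabla}, $\nabla$ raises the valuation defined by $\Lambda_q$ by at least $\min(\varepsilon,v(a))$. Then $\nabla^k\omega\to0$ for every $\omega$, a contradiction.

Suppose that $v(a)<0$. By Lemma~\ref{reduction}, there is $\omega\in N_\HH\cap\Lambda_q$ whose reduction is an eigenvector of $A'$ with eigenvalue $\lambda\ne0$. Put $\omega_k=a^{-k}\nabla^k\omega$. Then
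\[
\omega_{k+1}=a^{-1}\nabla\omega_k+k\,a^{-2}V(a)\,\omega_k ,
\]
and $a^{-2}V(a)\in\nn$. By induction, $\omega_k$ lies in $\Lambda_q$ and reduces to $\lambda^k\overline\omega$. Hence $\nabla^k\omega$ has valuation $k\,v(a)$, which tends to $-\infty$. This contradicts boundedness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
Let $M'$ be a resolution of $\F$. The restriction of $v$ to $K$ has a center on $|M|$, hence on $Z$. By properness it has a center $q$ on $|M'|$, and $q$ is a closed point because the residue field of $v$ is $\C$. Let $(U',G')$ be a chart of $M'$ at $q$.

The map $U'/G'\to|M'|$ is \'etale, and the valuation ring of $\HH_0$ is henselian with residue field $\C$. So the inclusion $K\subset\HH_0$ extends to an embedding $\C(U')^{G'}\subset\HH_0$ for which $v$ has center $q$. Since $\HH$ is algebraically closed and $U'\to U'/G'$ is finite, this extends in turn to an embedding $\C(U')\subset\HH$ for which $v$ has center $q$.

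Let $V'$ be a semi-invariant generator of $\F$ at $q$, and write $X=h'V'$. The function $h'$ is semi-invariant, so its power of exponent $|G'|$ is invariant and lies in $\HH_0$. Therefore $\psi(v(h'))^{|G'|}=1$. By Lemma~\ref{samesize} and \eqref{psih}, $\psi(v(h'))=\zeta^{-1}$. Hence $m$ divides $|G'|$, and $m$ is unavoidable.

For the bound, let $0=N_0\subset\cdots\subset N_l=N$ be a composition series of $N$. The spaces $N_i\otimes\HH$ are stable under $\nabla$. They are also stable under the semilinear action of $g$ on $\Omega$, as is $\Lambda_p$. Their reductions form a flag in $\mm_p/\mm_p^2$ which is stable under $g$ and under the linear part $A$ of $V$.

By Lemma~\ref{reduction}, $A$ has a non-zero eigenvalue $\lambda$ on one of the successive quotients of this flag. By \eqref{char}, $A$ is conjugate to $\zeta A$ on that quotient. So $\lambda,\zeta\lambda,\ldots,\zeta^{m-1}\lambda$ are all eigenvalues there, and the quotient has dimension at least $m$. Thus $m\le d(\F)$.
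\end{proof}

\section{Proof of Theorem A}\label{proofA}

One more operation is needed, for the orbifold points that are not zeros.

\begin{prop}\label{regular}
Let $M$ carry a faithful elementary twisted field and let $m\ge2$. Suppose that no stabilizer has order a proper multiple of $m$, and that the set $C$ of points with stabilizer of order $m$ contains no zero. Then there is a weighted blow-up of $M$ along $C$, carrying an elementary twisted field which agrees with the given one off $C$, such that every point over $C$ has index less than $m$ and every zero over $C$ has index $1$.
\end{prop}

\begin{proof}
The set $C$ is closed. In a chart $(U,G)$ at $p\in C$, it is the fixed locus of $G$. Put $\zeta=e^{2\pi i/m}$, and let $g$ be the generator of $G$ with $\chi(g)=\zeta^{-1}$.

Choose local coordinates $z_i$ with $g^*z_i=\zeta^{a_i}z_i$ and $0\le a_i<m$, and give $z_i$ the degree $a_i$. Let $J_k$ be the ideal generated by the monomials of degree at least $k$. These ideals do not depend on the coordinates, algebraic or analytic. Indeed, if $g^*f=\zeta^af$ with $0\le a<m$, every monomial of $f$ has degree congruent to $a$ modulo $m$, hence at least $a$.

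The $J_k$ therefore glue to a weighted center supported on $C$. Let $\pi$ be its stack-theoretic weighted blow-up \cite{ATW}, with exceptional divisor $E$. We use the line bundle $\pi^*L\otimes\OO(-E)$.

To compute, rectify $V$ by flowing from a $G$-invariant hypersurface transverse to $V$ at $p$. This gives semi-invariant analytic coordinates $(x,y_1,\ldots,y_{n-1})$ in which $V=\partial/\partial x$. By \eqref{char}, $x$ has degree $1$. Let $a_j$ be the degree of $y_j$. In each chart below, $E=\{e=0\}$ and the new twisted field is generated by $eV$.

In the chart $x=e$, $y_j=e^{a_j}\eta_j$, we have
\[
eV=e\frac{\partial}{\partial e}-\sum_j a_j\eta_j\frac{\partial}{\partial\eta_j}.
\]
This field is elementary. The group of the chart is $G$, acting by $e\mapsto\zeta e$ and fixing the $\eta_j$. It preserves $eV$, so every point has index $1$.

For each $i$ with $a_i>0$ there is a chart $y_i=e^{a_i}$, $x=e\xi$, $y_j=e^{a_j}\eta_j$ for $j\neq i$. There $eV=\partial/\partial\xi$ has no zero. The group of the chart is $\mu_{a_i}\times G$, where $G$ again acts on $e$ alone. So every index divides $a_i<m$.
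\end{proof}

We can now determine the unavoidable integers.

\begin{theorem}\label{criterion}
Let $M$ be a resolution of $\F$ carrying a faithful elementary twisted field. Let $\cP$ consist of $1$ and of the divisors of the orders of its persistent points. Then $\cP$ is the set of unavoidable integers of $\F$. Moreover, there is a resolution $M'$, with a proper birational morphism $|M'|\to|M|$, all of whose stabilizers are cyclic with order in $\cP$.
\end{theorem}

\begin{proof}
By Theorem~\ref{obstruction}, every element of $\cP$ is unavoidable. Since $\cP$ is closed under taking divisors, the converse will follow from the existence of $M'$. Call a point \emph{superfluous} if the order of its stabilizer is not in $\cP$. On any orbifold, the superfluous points form a closed set.

\smallskip
\noindent\emph{Step 1: removing the superfluous zeros.}
Let $\Sigma\subset M$ be the closed set of superfluous zeros, and suppose that it is not empty. No point $p\in\Sigma$ is persistent, so its center manifold is not dense. Let $M_p\to M$ be the lift given by Lemma~\ref{nondense}.

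The zeros of $M_p$ with non-trivial stabilizer form a closed set. Its image $B_p\subset M$ is closed and does not contain $p$. As $M$ is noetherian, there are $p_1,\ldots,p_k\in\Sigma$ such that
\[
\Sigma\cap B_{p_1}\cap\cdots\cap B_{p_k}=\emptyset .
\]

Take the reduced component of $M_{p_1}\times_M\cdots\times_M M_{p_k}$ which dominates $M$. The local flows lift to it, and therefore the twisted field lifts to its functorial resolution $M_1$. So $M_1$ is a lift of $M$ and of every $M_{p_j}$.

A zero of $M_1$ with non-trivial stabilizer maps to such a zero in each $M_{p_j}$. Its image in $M$ is thus a zero outside $\Sigma$, and so the order of its stabilizer lies in $\cP$. Hence $M_1$ has no superfluous zero. If $\Sigma$ is empty, put $M_1=M$.

\smallskip
\noindent\emph{Step 2: removing the other superfluous points.}
Suppose that $M_1$ has superfluous points, and let $m$ be the largest order of their stabilizers. No multiple of $m$ lies in $\cP$. So no stabilizer has order a proper multiple of $m$, and no point with stabilizer of order $m$ is a zero.

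Apply Proposition~\ref{regular} and then Lemma~\ref{faithful}. We obtain an orbifold $M_2$ with a faithful elementary twisted field. Over $C$, its stabilizers have order less than $m$, and its zeros have trivial stabilizer. Over the complement of $C$, orders divide the former orders, and zeros lie over zeros.

Thus $M_2$ has no superfluous zero, and all its superfluous points have order less than $m$. After finitely many repetitions no superfluous point is left, and we have found $M'$.
\end{proof}

\begin{proof}[Proof of Theorem A]
On the given resolution, the tangent sheaf of $\F$ is an elementary twisted field. Lemma~\ref{faithful} replaces it by a faithful one, on another resolution. Theorem~\ref{criterion} then gives a resolution whose stabilizers are cyclic and have unavoidable orders. These orders are $1$ or divide the orders of persistent points. By Theorem~\ref{obstruction}, they are at most $d(\F)\le n-1$.
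\end{proof}

\begin{proof}[Proof of Corollary C]
The bound was obtained in the preceding proof. If $\F$ is contained in a foliation $\F_i$, the rational $1$-forms vanishing on $\F_i$ form a submodule of $N$, by the Frobenius condition. A complete flag therefore gives $d(\F)=1$. The resolution of Theorem~A then has trivial stabilizers, so it is a smooth variety.
\end{proof}

\section{Examples and complements}\label{examples}

\subsection{Every order up to $n-1$ occurs}
Fix $2\le m\le n-1$ and put $\zeta=e^{2\pi i/m}$. On $\C^n$, with coordinates $w$, $y_j$ for $j\in\Z/m\Z$, and $t_1,\ldots,t_{n-m-1}$, consider
\[
V=w^2\frac{\partial}{\partial w}+\sum_{j\in\Z/m\Z}(\zeta^jy_j-w)\frac{\partial}{\partial y_j}.
\]
Let $G=\Z/m\Z$ act by $g^*w=\zeta w$, $g^*y_j=y_{j-1}$, $g^*t_i=t_i$. Then \eqref{char} holds with $\chi(g)=\zeta$.

Euler's series $E(w)=\sum_{k\ge1}(k-1)!\,w^k$ satisfies $w^2E'=E-w$. So $E_j(w)=E(\zeta^{-j}w)$ is the unique solution in $\C((w))$ of
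\begin{equation}\label{euler}
w^2y'=\zeta^jy-w .
\end{equation}
The series $y_j-E_j(w)$ has weight $\zeta^j$, while $w$ and the $t_i$ have weight $0$. Hence the center manifold at the origin is given by the equations $y_j=E_j(w)$. The next lemma, proved by the classical argument of Kolchin and Ostrowski, shows that it is dense.

\begin{lemma}\label{independent}
The series $E_0,\ldots,E_{m-1}$ are algebraically independent over $\C(w)$.
\end{lemma}

\begin{proof}
The ideal of relations in $\C(w)[y]$ is stable under $V$. Suppose that it is not zero. Choose in it a monic polynomial $P=\sum c_\beta y^\beta$ whose leading monomial $y^\alpha$ is least for the graded lexicographic order. Then $\alpha\neq0$.

Put $\mu_\beta=\sum\beta_j\zeta^j$. The relation $VP-\mu_\alpha P$ involves only monomials smaller than $y^\alpha$, so it vanishes. Writing $\delta_i$ for the unit multi-indices, this means that
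\[
w^2c_\beta'+(\mu_\beta-\mu_\alpha)c_\beta=w\sum_i(\beta_i+1)\,c_{\beta+\delta_i}\qquad\text{for all }\beta .
\]
If $|\beta|=|\alpha|$, the right-hand side is zero. Comparing orders at $w=0$ then gives $c_\beta=0$ unless $\mu_\beta=\mu_\alpha$.

Now choose $j$ with $\alpha_j>0$, and take $\beta=\alpha-\delta_j$. Since $\mu_{\beta+\delta_i}=\mu_\alpha+\zeta^i-\zeta^j$, only $i=j$ contributes to the sum. We get $w^2c_\beta'-\zeta^jc_\beta=\alpha_jw$. So $-c_\beta/\alpha_j$ is a rational solution of \eqref{euler}. This is impossible, because $E_j$ diverges.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{independent}, the origin of $[\C^n/G]$ is a persistent point of order $m$. Put $z_k=\frac1m\sum_j\zeta^{jk}y_j$ for $1\le k\le m$. Then
\[
g^*z_k=\zeta^kz_k,\qquad Vz_k=z_{k+1}\quad(k<m),\qquad Vz_m=z_1-w .
\]
The invariant polynomials $s=w^m$, $u_k=w^{m-k}z_k$ and $t_i$ define a birational morphism $\C^n/G\to\C^n$. The invariant vector field $X=w^{m-1}V$ satisfies
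\[
Xs=ms^2,\qquad Xu_k=s\bigl((m-k)u_k+u_{k+1}\bigr)\quad(k<m),\qquad Xu_m=u_1-s .
\]
So $X=X_m$, and $m$ is unavoidable by Theorem~\ref{obstruction}.

For the second assertion, extend the foliation and the action of $G$ to
\[
T=\PP^1\times\PP^m\times(\PP^1)^{n-m-1},
\]
where the factors compactify the variables $w$, $y$ and $t$. We check that the foliation is elementary on $T$.

For $w\neq0,\infty$, the field $V$ is holomorphic and does not vanish. On $w=0$, it acts on $\PP^m$ through a diagonal matrix with the distinct entries $0,1,\zeta,\ldots,\zeta^{m-1}$. Its zeros there have non-nilpotent linear part. Near $w=\infty$, put $\sigma=1/w$. Then $\sigma V$ is holomorphic and sends $\sigma$ to $-\sigma$, so it has the eigenvalue $-1$ at each of its zeros.

Hence $[T/G]$ is a resolution of the induced foliation on the projective variety $T/G$. Its stabilizers have orders dividing $m$, and it has a persistent point of order $m$. The unavoidable integers are therefore exactly the divisors of $m$.
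\end{proof}

For $m=2$ and $n=3$, the field $X_2$ is of the type found by Sancho and Sanz.

\subsection{A persistent point without a divergent separatrix}\label{nosep}
In dimension $3$, a persistent point has order $2$ and two non-zero eigenvalues. Its center manifold is then a formal separatrix, in agreement with \cite{MP,RR}. In dimension $4$, a persistent point may have only algebraic separatrices.

Near the origin of $\C^4$, consider
\[
V=w\frac{\partial}{\partial x}+\Bigl(y_0-\frac{w}{1-x}\Bigr)\frac{\partial}{\partial y_0}-\Bigl(y_1+\frac{w}{1-x}\Bigr)\frac{\partial}{\partial y_1}.
\]
Let $g$ be the involution which changes the sign of $w$, fixes $x$, and exchanges $y_0$ and $y_1$. Then $\chi(g)=-1$. The function $\rho=w/(1-x)$ satisfies $V\rho=\rho^2$, so the center manifold is the formal surface
\[
y_0=E(\rho),\qquad y_1=E(-\rho).
\]
It is dense by Lemma~\ref{independent}. The origin is thus persistent of order $2$, and the quotient foliation has no resolution by a smooth variety.

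On the other hand, $w$ is a first integral. Every formal invariant curve through the origin therefore lies in $\{w=0\}$, where $V=y_0\,\partial/\partial y_0-y_1\,\partial/\partial y_1$. Apart from the $x$-axis, which consists of zeros, the only such curves are the two $y$-axes.

\end{document}
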